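# Coherence for invertible objects in monoidal bicategories and higher categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a coherence theorem for invertible objects in braided, sylleptic and symmetric monoidal bicategories. Two formal 2-cells agree exactly when certain explicit counts agree; in the symmetric case these are parities, one for each object. We also show that counts of a similar form decide coherence in every dimension.

## 1. Introduction

The signs in a graded homotopy ring arise because an invertible object $X$ of a symmetric monoidal category can have a nontrivial twist $X\otimes X\to X\otimes X$. Dugger [D] proved that nothing else can go wrong: a map built formally from invertible objects is determined by one parity for each object. Invertible objects also occur one categorical level higher. Azumaya algebras, Clifford algebras and invertible module categories are invertible objects of monoidal bicategories, and in working with them one has to compare 2-cells as well as maps.

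Without inverses, all formal diagrams of 2-cells commute in a braided or symmetric monoidal bicategory [G1, GO]. With inverses this is false. In this paper we determine exactly which diagrams commute.

### 1.1. The setting

Let $\mathcal C$ be a braided, sylleptic or symmetric monoidal bicategory with unit $S$, in the fully weak sense of [G1, GO]. Its constraint 1-cells are the associators $\mathfrak a$, the unitors, and the twists $t_{a,b}\colon a\otimes b\to b\otimes a$. Each such $k$ belongs to an adjoint equivalence, with inverse $k^\bullet$. Suppressing associators, we name the following constraint 2-cells:

- the compositor $\varphi\colon (f'\otimes g')(f\otimes g)\Rightarrow f'f\otimes g'g$;
- the naturality cell $t_{f,g}\colon (g\otimes f)\,t_{a,b}\Rightarrow t_{a',b'}\,(f\otimes g)$, for $f\colon a\to a'$ and $g\colon b\to b'$;
- the hexagonators $R_{a|b,c}\colon(1\otimes t_{a,c})(t_{a,b}\otimes1)\Rightarrow t_{a,b\otimes c}$ and $L_{a,b|c}\colon(t_{a,c}\otimes1)(1\otimes t_{b,c})\Rightarrow t_{a\otimes b,c}$;
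- in the sylleptic and symmetric cases, the syllepsis $v_{a,b}\colon t_{b,a}t_{a,b}\Rightarrow1$.

An **inverse** for $X$ consists of an object $Y$, adjoint equivalences $\alpha\colon S\to Y\otimes X$ and $\hat\alpha\colon X\otimes Y\to S$, and an invertible 2-cell $\zeta\colon(\hat\alpha\otimes1)(1\otimes\alpha)\Rightarrow1_X$. Every invertible object has one, because $-\otimes X$ is a biequivalence.

We call the remaining structural 2-cells **neutral**. They are the associativity and unit cells of the bicategory, the unit cell of $\otimes$, the naturality cells of associators and unitors, the pentagonator, the three 2-unitors, the units and counits of the adjoint equivalences, and $\zeta$. Naturality cells for $k^\bullet$ are mates, and we treat them as composites.

Fix symbols $x_1,\dots,x_n$ with formal inverses $(y_i,\alpha_i,\hat\alpha_i,\zeta_i)$. A **word** is a tensor expression in the $x_i$, the $y_i$ and $S$. A **formal 1-cell** is built by composition and tensor product from identities, constraint 1-cells, the $\alpha_i$ and $\hat\alpha_i$, and their $\bullet$-inverses. A **formal 2-cell** is built by both compositions and tensor product from identities, the 2-cells above, and their inverses. We call these building blocks **basic** cells. A relation between formal cells holds **universally** if it holds in every $\mathcal C$ of the given kind, for every choice of objects with inverses.

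### 1.2. Coherence results

Let $A=\mathbb Z^n$. A word $a$ has a degree $|a|=(a_1,\dots,a_n)\in A$, where $a_i$ is the number of letters $x_i$ minus the number of letters $y_i$. The **crossing matrix** $p(f)=(p_{ij}(f))\in A\otimes A$ of a formal 1-cell is obtained by adding $|a|\otimes|b|$ for each occurrence of $t_{a,b}$, and subtracting it for each occurrence of $t^\bullet_{a,b}$.

**Theorem 1.3 (Coherence for 1-cells).** *Parallel formal 1-cells $f$ and $g$ are universally isomorphic if and only if*

*(a) $p(f)=p(g)$, in the braided case;*

*(b) $p_{ii}(f)\equiv p_{ii}(g)\pmod 2$ for all $i$, in the sylleptic and symmetric cases.*

Applied to ordinary categories, part (b) gives the coherence theorems of [D].

For a formal 2-cell we define counts $\epsilon_{ij}\in\mathbb Z/2$, $\tau\in A^{\otimes3}$ and $\sigma\in A^{\otimes2}$ by adding up the entries in the table below. Inverses contribute with a minus sign, and basic cells not listed contribute zero. We write $\bar f$ for $p_{ij}(f)$ mod 2. When there is a syllepsis, only the $\epsilon_{ii}$ and $\sigma$ are used.

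| cell | $\epsilon_{ij}$ | $\tau$ | $\sigma$ |
|---|---|---|---|
| $\varphi$ | $\bar f\,\bar g'$ | $0$ | $0$ |
| $t_{f,g}$ | $\bar f\bar g+(\bar f+\bar g)a_ib_j+\bar fb_j+a_i\bar g$ | $\lvert a\rvert\otimes p(g)-p(f)\otimes\lvert b\rvert$ | $0$ |
| $R_{a\mid b,c}$ | $\binom{a_i}2b_jc_j$ | $0$ | $0$ |
| $v_{a,b}$ | $\binom{a_i}2\binom{b_i}2$ | not used | $\lvert a\rvert\otimes\lvert b\rvert$ |

The following is our main result.

**Theorem 1.4 (Coherence for 2-cells).** *Two parallel formal 2-cells are universally equal if and only if they have*

*(a) the same $\epsilon_{ii}$ for all $i$, in the symmetric case;*

*(b) the same $\sigma$ and the same $\epsilon_{ii}$ for all $i$, in the sylleptic case;*

*(c) the same $\tau$ and the same $\epsilon_{ij}$ for all $i\le j$, in the braided case.*

**Example 1.5.** On $(x\otimes x)\otimes(x\otimes x)$ consider $f=t_{x,x}\otimes1$ and $g=1\otimes t_{x,x}$. Theorem 1.3 provides a formal 2-cell $\theta\colon f\Rightarrow g$. The horizontal composite $\theta^{-1}*\theta\colon gf\Rightarrow fg$ has $\epsilon_{11}=0$, whichever $\theta$ is chosen. The interchange cell $gf\Rightarrow fg$, made from two compositors, has $\epsilon_{11}=1$. So these two cells are not universally equal, even in the symmetric case.

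**Corollary 1.6.** *In the symmetric case:*

*(a) Two parallel formal 2-cells are universally equal if every twist $t_{a,b}$ or $t^\bullet_{a,b}$ appearing in them has $a_ib_i=0$ for all $i$.*

*(b) Between universally isomorphic formal 1-cells there are exactly $2^n$ formal 2-cells, up to universal equality.*

*(c) The free symmetric monoidal bicategory on one invertible object is biequivalent to the following skeletal one. Its objects are the integers, each object has $\mathbb Z/2$ as its endomorphisms, and so does each 1-cell. Compositions and tensor products are sums, $t_{a,b}=ab$, and the constraint 2-cells are given by the column $\epsilon_{11}$.*

### 1.7. Generalizations

Parities cannot suffice in dimension three, since the third stable stem is $\mathbb Z/24$. What does persist is that each constraint cell contributes an amount depending only on the counts of its inputs. Theorem 5.2 proves this in every dimension, for $E_k$-monoidal higher categories with $2\le k\le\infty$. In the symmetric case each contribution can be read from a finite table. That theorem proves only the existence of the tables, and we do not compute them above dimension two.

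### 1.8. Some background

The closest earlier results are those of Dugger [D] and of Gurski and Johnson [GJ], who recently gave a 2-monadic proof of the parity theorem. Both concern ordinary symmetric monoidal categories. Theorem 1.3(a) is what one expects from the Joyal–Street classification [JS], and we regard it as known to experts.

The 2-dimensional stable homotopy hypothesis [GJO] and Stenzel's comparison with $E_k$-monoids [St] relate formal 2-cells to homotopy groups of wedges of spheres. This accounts for the number $2^n$ above, but it does not evaluate a given pasting diagram. The link between the second stable stem and the Koszul sign rule is discussed by Kapranov [K]. Bartlett [B] has an example with the integers as objects and an interchanger taken from a Picard category. By [GJOS] the 2-truncated sphere has no *strict* skeletal model; the model in Corollary 1.6(c) is not strict.

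The count $\tau$ is an algebraic version of the triple point counts for surface links [CKSS]. Treating a twist as a functor that is monoidal in each variable, as we do in Section 4, is close to Breen's use of biextensions [Br]. Section 5 uses homotopy transfer in the spirit of [BV].

### 1.9. Organization of the paper

Section 2 states the results we quote and introduces weights. Section 3 shows that the counts are well defined, and Section 4 shows that they are complete. Section 5 treats higher dimensions.

## 2. Review of monoidal bicategories

Here we collect four known results and reduce our problem to the study of a single abelian group.

### 2.1. Quoted results

Monoidal functors are weak, with invertible constraints. For an abelian group $D$, let $BD$ be the symmetric monoidal category with one object and morphisms $D$. Let $B^2D$ be the monoidal 2-category with one object, one 1-cell and 2-cells $D$.

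**(Q1)** [G1] In the free braided monoidal bicategory on a set, parallel 1-cells with the same underlying braid are uniquely isomorphic. Every braided monoidal bicategory is braided biequivalent to a braided Gray monoid in which $t_{S,-}$ and $t_{-,S}$ are identity transformations.

**(Q2)** [G2] A monoidal functor of monoidal bicategories that is a biequivalence has a monoidal pseudo-inverse.

**(Q3)** [JS, Theorem 3.3] A braided categorical group has a quadratic map $q\colon\pi_0\to\pi_1$, given by self-braiding. Any pair of homomorphisms on $\pi_0$ and $\pi_1$ commuting with $q$ is induced by a braided monoidal functor.

**(Q4)** [DN, §2] Let $\mathcal G$ be a monoidal bicategory whose objects and cells are all invertible, and let $\Gamma$ be a group. A homomorphism $\Gamma\to\pi_0\mathcal G$ lifts to a monoidal functor $\Gamma\to\mathcal G$ if successive obstructions in $H^3(\Gamma;\pi_1\mathcal G)$ and $H^4(\Gamma;\pi_2\mathcal G)$ vanish. In particular it always lifts when $\Gamma=\mathbb Z$.

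### 2.2. The universal example

Fix one of the three kinds of structure. Let $\mathcal F$ have words as objects and formal 1-cells as 1-cells, with no identifications. Its 2-cells are formal 2-cells modulo the axioms. Objects with inverses in $\mathcal C$ determine a strict functor $\mathcal F\to\mathcal C$, so a relation holds universally exactly when it holds in $\mathcal F$.

All objects and cells of $\mathcal F$ are invertible, and degree identifies $\pi_0\mathcal F$ with $A$. Let $\mathcal P$ be the category of words and isomorphism classes of 1-cells. It is a braided categorical group, symmetric when there is a syllepsis. Define abelian groups
$$N=\operatorname{Aut}_{\mathcal P}(S),\qquad M=\operatorname{Aut}_{\mathcal F}(1_S).$$
The interchange cell makes $\mathcal F(S,S)$ a braided categorical group, with quadratic map $q\colon N\to M$.

A **weight** is a function from the 2-cells of $\mathcal F$ to an abelian group that takes vertical composites, horizontal composites and tensor products to sums. It is **monoidal** if it vanishes on compositors and neutral cells.

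**Lemma 2.3.** *Given $\theta,\theta'\colon f\Rightarrow g$, there is an $m\in M$ such that $w(m)=w(\theta)-w(\theta')$ for every weight $w$, and such that $m=0$ if and only if $\theta=\theta'$.*

*Proof.* Let $f\colon a\to b$. The functors $-\otimes f$ and $1_S\otimes-$ are equivalences
$$\mathcal F(S,S)\longrightarrow\mathcal F(S\otimes a,S\otimes b)\longleftarrow\mathcal F(a,b).$$
Take the unique $m$ with $m\otimes1_f=1\otimes(\theta'^{-1}\theta)$. ∎

## 3. Invariance of the counts

In this section we prove the "only if" parts of Theorems 1.3 and 1.4. The equations obtained here are used again in Section 4.

Every basic 2-cell except the syllepsis has the same crossing matrix on its source and target. The syllepsis changes it by $|a|\otimes|b|+|b|\otimes|a|$, which has even diagonal. This proves the "only if" part of Theorem 1.3.

Now assign values to the basic 2-cells. Give neutral cells the value $0$. Give $\varphi$ the value $\langle f,g'\rangle$, where the bracket is either identically zero or $\langle f,g\rangle=\bar f\bar g\in\mathbb Z/2$. Write $E(f,g)$, $R(a|b,c)$, $L(a,b|c)$ and $V(a,b)$ for the values on the other named cells. The assignment defines a weight exactly when both sides of every axiom receive the same total.

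The monoidal bicategory axioms impose no condition, because the bracket is bilinear and vanishes on identities, associators and unitors. Naturality in 2-cells says that $E(f,g)$ depends only on the isomorphism classes of $f$ and $g$. Write $ab$ for $a\otimes b$, and take $f\colon a\to a'$, $g\colon b\to b'$, $h\colon c\to c'$. The remaining braided axioms give:

$$E(f'f,g'g)=E(f',g')+E(f,g)+\langle f,g'\rangle+\langle g,f'\rangle,\tag{1}$$
$$R(a|b,c)+E(f,g\otimes h)=E(f,g)+E(f,h)+R(a'|b',c')+\langle t_{a,b},h\rangle+\langle g,t_{a,c}\rangle,\tag{2}$$
$$L(a,b|c)+E(f\otimes g,h)=E(f,h)+E(g,h)+L(a',b'|c')+\langle f,t_{b,c}\rangle+\langle t_{a,c},g\rangle,\tag{3}$$
$$R(a|b,c)+R(a|bc,d)+E(1_a,\mathfrak a_{b,c,d})=R(a|c,d)+R(a|b,cd),\tag{4}$$
$$L(a,b|d)+L(ab,c|d)+E(\mathfrak a_{a,b,c},1_d)=L(b,c|d)+L(a,bc|d),\tag{5}$$
$$L(a,b|c)+L(a,b|d)+R(ab|c,d)=R(a|c,d)+R(b|c,d)+L(a,b|cd)+\langle t_{a,c},t_{b,d}\rangle,\tag{6}$$
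$$R(a|b,c)+E(1_a,t_{b,c})-R(a|c,b)=L(b,a|c)-E(t_{a,b},1_c)-L(a,b|c).\tag{7}$$

Here (1) is pseudonaturality of $t$, while (2) and (3) say that the hexagonators are modifications. Equations (4)–(7) are the four braiding axioms, the last being the equality of the two Yang–Baxter cells. Brackets occur where 1-cells in different tensor factors change order. For example, the two decompositions of $t_{ab,cd}$ in (6) perform $t_{a,c}$ and $t_{b,d}$ in opposite orders.

For a syllepsis, the modification axiom and the two syllepsis axioms give
$$V(a,b)=E(f,g)+E(g,f)+V(a',b'),\tag{8}$$
$$\begin{aligned}V(a,b)+V(a,c)&=R(a|b,c)+L(b,c|a)+V(a,bc),\\ V(a,c)+V(b,c)&=L(a,b|c)+R(c|a,b)+V(ab,c).\end{aligned}\tag{9}$$
The symmetry axiom gives
$$V(a,b)=V(b,a).\tag{10}$$

**Proposition 3.1.** *In each case of Theorem 1.4 the listed counts are weights on $\mathcal F$. Moreover $\epsilon_{ij}(q(f))\equiv p_{ij}(f)\pmod2$ for $f\in N$.*

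*Proof.* Consider $\epsilon_{ij}$, for which $L=0$ and $R$ depends only on degrees. Equation (1) follows by expanding $\bar f\bar g$. Equations (2) and (3) are the identities
$$E(f,g\otimes h)-E(f,g)-E(f,h)=\bar h\,a_ib_j+\bar g\,a_ic_j,$$
$$E(f\otimes g,h)-E(f,h)-E(g,h)=\bar f\,b_ic_j+\bar g\,a_ic_j.$$
Equation (4) holds because $R(a|b,c)$ is bilinear in $b$ and $c$, and (5) is trivial. Equation (6) follows from
$$\tbinom{r+s}2=\tbinom r2+\tbinom s2+rs.$$
Using $r^2\equiv r$, both sides of (7) equal $a_ib_ib_jc_j$. When $i=j$ we have $E(f,g)=E(g,f)$, which gives (8). The binomial identity gives (9), and (10) is clear.

For $\tau$ and $\sigma$ the bracket is zero. For $\tau$, equations (1)–(6) hold by linearity, and both sides of (7) are $|a|\otimes|b|\otimes|c|$. For $\sigma$, equations (8) and (9) hold by bilinearity, and (1)–(7) are trivial.

Finally, $q(f)$ is the interchange cell between $(1\otimes f)(f\otimes1)$ and $(f\otimes1)(1\otimes f)$, transported by unit constraints whose contributions cancel. Its weight is $\bar f^2=\bar f$. ∎

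## 4. Completeness of the counts

We first show that every character of $M$ vanishing on $q(N)$ extends to a monoidal weight. We then use equations (1)–(10) to find all monoidal weights on $M$.

### 4.1. Splitting off the degree

**Lemma 4.2.**

*(a) The map $q$ is additive and $2q=0$.*

*(b) There is a faithful monoidal functor $\mathcal P\to BN$.*

*(c) Every homomorphism $\chi\colon M\to D$ with $\chi q=0$ is induced by a monoidal functor $\mathcal F\to B^2D$.*

*Proof.* Replace $\mathcal F$ by a braided Gray monoid $\mathcal G$ as in (Q1). Let $\mathcal G_0$ be its full sub-Gray-monoid on $S$, and let $\mathcal V=\mathcal G(S,S)$. Apply pseudonaturality of $t$ to the two factorizations of a pair $(f,g)$ of endomorphisms of $S$. Since $t_{S,-}$ and $t_{-,S}$ are identities, this shows that the interchange cells for $(f,g)$ and $(g,f)$ are inverse. Thus $\mathcal V$ is symmetric, which gives (a).

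The functor $\otimes\colon\mathcal G\times\mathcal G\to\mathcal G$ is monoidal, with tensorator $1\otimes t\otimes1$. Indeed, the required modifications relate 1-cells with the same braid, so by (Q1) they exist and satisfy their axioms. By (Q4) there are monoidal functors $\mathbb Z\to\mathcal G$ taking $1$ to the class of $x_i$. We obtain a monoidal functor
$$A\times\mathcal G_0\longrightarrow\mathcal G^{n+1}\xrightarrow{\ \otimes\ }\mathcal G.$$
It is bijective on $\pi_0$ and an equivalence on endomorphisms of the unit, so it is a biequivalence. Invert it by (Q2) and project. This gives a monoidal functor $\mathcal F\to\mathcal G_0$ that is the identity on $N$ and $M$. Passing to isomorphism classes of 1-cells gives (b).

For (c), use (Q3) to realize $\chi$ by a braided functor $\mathcal V\to BD$. This deloops to a monoidal functor $\mathcal G_0\to B^2D$, whose compositor and tensorator naturality cells both come from the monoidal constraint of the braided functor. ∎

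### 4.3. Coherence for 1-cells

A monoidal functor $H\colon\mathcal P\to BD$ amounts to a functor $H$ and elements $H_2(b,c)\in D$ satisfying
$$H_2(b,c)+H(g\otimes h)=H(g)+H(h)+H_2(b',c'),$$
$$H_2(b,c)+H_2(bc,d)+H(\mathfrak a_{b,c,d})=H_2(c,d)+H_2(b,cd).$$
Define its **defect** by $d_H(b,c)=H_2(b,c)+H(t_{b,c})-H_2(c,b)$.

**Lemma 4.4.** *The defect is a bilinear function of the degrees. There is a function $s$ on words such that $s(bc)=s(b)+s(c)+H_2(b,c)$ and*
$$s(b)+H(f)-s(b')=d_H(p(f))$$
*for every formal 1-cell $f\colon b\to b'$.*

*Proof.* Put $s(x_i)=0$. Any values of $s(S)$ and $s(y_i)$ then determine $s$ by the first formula. Set $H'(f)=s(b)+H(f)-s(b')$. The conditions on $H$ say that $H'$ is additive under composition and tensor product, and vanishes on associators.

By the triangle axiom, all unitors $Sb\to b$ and $bS\to b$ have the same value under $H'$. Choose $s(S)$ to make this value zero. Then choose $s(y_i)$ so that $H'(\alpha_i)=0$. The existence of $\zeta_i$ forces $H'(\hat\alpha_i)=0$.

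Finally $H'(t_{b,c})=d_H(b,c)$. This depends only on degrees by naturality of $t$, and is bilinear by the hexagons. Hence $H'=d_H\circ p$. ∎

*Proof of Theorem 1.3.* Take the faithful $H$ of Lemma 4.2(b). For parallel $f$ and $g$ we have
$$H(f)-H(g)=d_H(p(f)-p(g)).$$
This proves (a).

We claim that $p(f)-p(g)$ is always a symmetric matrix. Give the letters $x_i$ sign $+1$ and the letters $y_i$ sign $-1$. For $i\ne j$, let $k_{ij}(b)$ be the sum of the products of signs over all pairs in $b$ consisting of a letter of index $i$ to the left of a letter of index $j$. By induction on $f\colon b\to b'$,
$$p_{ij}(f)-p_{ji}(f)=k_{ij}(b)-k_{ij}(b'),$$
and the claim follows.

When there is a syllepsis, $t_{c,b}t_{b,c}=1$ in $\mathcal P$, so $d_H$ is skew-symmetric. It therefore kills every symmetric matrix with even diagonal. This proves (b). ∎

### 4.5. Coherence for 2-cells

**Lemma 4.6.** *Every homomorphism $\chi\colon M\to D$ with $\chi q=0$ extends to a monoidal weight.*

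*Proof.* Take $\Phi\colon\mathcal F\to B^2D$ from Lemma 4.2(c). Its target has a single 1-cell, so its structure consists of elements of $D$. Write its compositor as $\Phi_{g,f}\colon\Phi g\,\Phi f\Rightarrow\Phi(gf)$, and the naturality cell of its tensorator as $\psi_{f,g}\colon\Phi f\otimes\Phi g\Rightarrow\Phi(f\otimes g)$. After inverting or taking mates, its identity constraint and its three modifications give cells $u(k)\colon k\Rightarrow\Phi(k)$ for $k$ an identity, associator or unitor.

The 1-cells of $\mathcal F$ satisfy no relations. So any values of $u$ on the other basic 1-cells extend uniquely by
$$u(gf)=u(g)+u(f)+\Phi_{g,f},\qquad u(f\otimes g)=u(f)+u(g)+\psi_{f,g}.$$
For $\theta\colon f\Rightarrow g$ put $w(\theta)=u(f)+\Phi(\theta)-u(g)$. Naturality of $\Phi_{g,f}$ and $\psi_{f,g}$ says that $w$ is a weight. It restricts to $\chi$ on $M$.

Put $u(t_{a,b})=u(\alpha_i)=0$. For each adjoint equivalence $k$ other than the $\hat\alpha_i$, choose $u(k^\bullet)$ so that its unit has weight zero. Next choose $u(\hat\alpha_i)$ so that $w(\zeta_i)=0$, and then choose $u(\hat\alpha_i^\bullet)$ as for the other adjoint equivalences. By the triangle identities, all counits have weight zero.

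The axioms for $\Phi$ now say that $w$ vanishes on the following cells:

- the associativity and unit cells of the bicategory, by the pseudofunctor axioms;
- the compositor and unit cell of $\otimes$, by pseudonaturality of the tensorator;
- the naturality cells of associators and unitors, by the modification axioms;
- the pentagonator and the middle 2-unitor, by the two monoidal functor axioms.

Each of the other two 2-unitors occurs exactly once in a normalization axiom for $\mathcal F$, in which all other cells have already been treated. So they too have weight zero. ∎

**Proposition 4.7.** *Let $w$ be a monoidal weight with values in $D=\mathbb Q/\mathbb Z$. Its restriction to $M$ is a linear function of $\tau$ in the braided case, a linear function of $\sigma$ in the sylleptic case, and zero in the symmetric case.*

*Proof.* Let $u$ be a $D$-valued function on 1-cells such that $u(gf)-u(g)-u(f)$ and $u(f\otimes g)-u(f)-u(g)$ depend only on isomorphism classes. Then
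$$\delta u(\theta\colon f\Rightarrow g)=u(g)-u(f)$$
is a weight vanishing on $M$. We may therefore add $\delta u$ to $w$ whenever it is monoidal.

By *adjusting the twists by* $r(a,b)$ we mean the following choice. Let $u$ be additive under composition and tensor product, with $u(t_{a,b})=r(a,b)=-u(t_{a,b}^\bullet)$ and with $u=0$ on the other basic 1-cells. Then $\delta u$ is monoidal.

We use the equations of Section 3 with zero bracket. Let $Y(a,b,c)$ be the common value of the two sides of (7). Adjusting the twists does not change $Y$. By (1), (2) and (4), the pair $E(1_a,-)$, $R(a|-,-)$ is a monoidal functor $\mathcal P\to BD$ with defect $Y(a,-,-)$. By (1), (3) and (5), the pair $E(-,1_c)$, $L(-,-|c)$ is one with defect $-Y(-,-,c)$. Lemma 4.4 shows that $Y$ is a trilinear function of the degrees.

*Step 1: if $Y=0$, we can adjust the twists so that $E$, $R$ and $L$ vanish.* For each word $a$, apply Lemma 4.4 to the first of these functors to get a function $s_a$. Adjust the twists by $-s_a(b)$. Afterwards $R=0$ and $E(1_a,g)=0$.

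By (1) and (2), $E(f,g)=E(f,1_b)$ is now a linear function of $|b|$. By (3) and (6), $L(a,b|c)$ is a linear function of $|c|$. Thus $E$ and $L$ define a single monoidal functor $\mathcal P\to B\operatorname{Hom}(A,D)$, with defect zero. Lemma 4.4 gives elements $s(a)\in\operatorname{Hom}(A,D)$. Adjusting by $-s(a)(|b|)$ kills $E$ and $L$. It leaves $R=0$, because it is linear in $|b|$.

*Step 2: the braided case.* Regard $Y$ as a homomorphism $A^{\otimes3}\to D$. The monoidal weight $w-Y\circ\tau$ has trilinear form zero. After Step 1 it vanishes on every basic 2-cell. So $w=Y\circ\tau$ on $M$.

*Step 3: when there is a syllepsis, we can arrange that $Y=0$.* Now defects are skew-symmetric, so $Y$ changes sign under each transposition of its arguments. We use two further kinds of function $u$.

First let $\beta$ be a trilinear form on $A$. Take $u$ additive, with $u(\mathfrak a_{a,b,c})=\beta(a,b,c)=-u(\mathfrak a^\bullet_{a,b,c})$ and zero on the other basic 1-cells. Since $\beta$ is a normalized 3-cocycle, $\delta u$ is monoidal. With its associators restored, the hexagonator is
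$$R_{a|b,c}\colon(1\otimes t)\,\mathfrak a_{b,a,c}\,(t\otimes1)\Rightarrow\mathfrak a_{b,c,a}\,t\,\mathfrak a_{a,b,c}.$$
Thus $\delta u$ has $E=0$ and $R(a|b,c)=\beta(a,b,c)-\beta(b,a,c)+\beta(b,c,a)$. Its form $Y$ is the alternating sum of $\beta$ over all six permutations.

Second, fix indices $i,j$ and an element $z\in D$ with $2z=0$. Let $u$ vanish on basic 1-cells, be additive under composition, and satisfy
$$u(f\otimes g)=u(f)+u(g)+p_{ii}(f)\,b_j\,z\qquad(g\colon b\to b').$$
The extra term is bilinear in $p(f)$ and $|b|$, and is invariant under isomorphism. It follows that $u$ takes equal values on the source and target of each compositor and neutral cell, so $\delta u$ is monoidal. It has $R(a|b,c)=a_ib_ic_jz$ and $E(1_a,g)=a_j\,p_{ii}(g)z$. Its form $Y$ is therefore
$$(a_ib_ic_j+a_ib_jc_i+a_jb_ic_i)\,z.$$
On triples of basis vectors this is $z$ when the indices are a permutation of $(i,i,j)$, including when $i=j$, and is zero otherwise.

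A skew-symmetric trilinear form is determined by its values at indices $i<j<k$ and at indices $(i,i,j)$, and the latter are killed by 2. So it is a sum of forms of these two kinds. Subtracting the corresponding weights makes $Y=0$.

*Step 4: the sylleptic and symmetric cases.* By Steps 3 and 1 we may assume that $w$ vanishes on every basic cell except the syllepsis. Equations (8) and (9) then say that $V$ is a bilinear function of degrees, so $w=V\circ\sigma$.

In the symmetric case $V$ is symmetric by (10). Since $A$ is free and $D$ is divisible, $V(a,b)=r(a,b)+r(b,a)$ for some bilinear $r$. Adjusting the twists by $r$ makes $w=0$. ∎

*Proof of Theorem 1.4.* The conditions are necessary by Proposition 3.1. For sufficiency, Lemma 2.3 reduces us to showing that an element $m\in M$ whose listed counts vanish is zero.

By Lemma 4.6 and Proposition 4.7, every homomorphism $M/q(N)\to\mathbb Q/\mathbb Z$ kills $m$. Hence $m=q(f)$ for some $f\in N$. By Proposition 3.1, $p_{ij}(f)$ is even for each listed pair $(i,j)$. In the sylleptic and symmetric cases Theorem 1.3(b) gives $f=0$, and so $m=0$.

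In the braided case $p(f)$ is symmetric, by the proof of Theorem 1.3, so it is twice a symmetric integer matrix. The crossing matrices of the automorphisms $t_{x_i,x_i}$ and $t_{x_j,x_i}t_{x_i,x_j}$ generate all symmetric integer matrices. Up to unitors, every automorphism in $\mathcal P$ has the form $g\otimes1$ with $g\in N$. Hence $p(f)=2p(g)$ for some $g\in N$. Theorem 1.3(a) gives $f=2g$, and $m=2q(g)=0$ by Lemma 4.2(a). ∎

*Proof of Corollary 1.6.* Under the hypothesis of (a), every contribution to each $\epsilon_{ii}$ is zero. The homomorphism $(\epsilon_{ii})\colon M\to(\mathbb Z/2)^n$ is injective by Theorem 1.4, and surjective by Example 1.5 applied to each $x_i$. This gives (b).

The calculation in Proposition 3.1 verifies the axioms for the structure in (c). The strict functor from $\mathcal F$ taking $x$ to $1$ is bijective on $\pi_0$, on $\pi_1$ by Theorem 1.3, and on $\pi_2$ by (b). It is therefore a biequivalence. ∎

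## 5. Coherence in higher dimensions

In general dimensions there is no standard list of constraint cells, so we prove a theorem that applies to any such list.

### 5.1. Signatures

Fix $2\le k\le\infty$. The invertible objects and invertible cells of an $E_k$-monoidal higher category form a grouplike $E_k$-space. By the recognition principle [L, §5.2.6], this is equivalent to $G=\Omega^kZ$ for a $(k-1)$-connected based space $Z$, or a connective spectrum if $k=\infty$. Write $QX=\Omega^k\Sigma^k(X_+)$. A map $X\to G$ extends naturally and continuously to $QX\to G$.

An **$m$-cell** of a space is a map from the disk $D^m$. Its source and target are its restrictions to the two boundary hemispheres. For a finite globular set $K$, a **$K$-diagram** is a map of globular sets out of $K$. A $K$-diagram in $G$ is thus a map from the realization $|K|$ to $G$.

A **signature** consists of a set of $m$-dimensional operations for each $m\geq 0$. An operation $\omega$ of dimension $m$ is given by

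- a finite globular set $K$ of dimension at most $m$;
- an $m$-cell of $Q|K|$;
- if $m>0$, two parallel $(m-1)$-terms over $K$ whose values are the source and target of this cell.

Terms are defined by simultaneous induction. An **$m$-term** over a globular set $J$ is an $m$-cell of $J$, or an expression $\omega(\mu)$ with $\omega$ of dimension $m$ and $\mu$ a $K$-diagram of terms over $J$. Its source and target are found by substituting $\mu$ into those of $\omega$. Operations act on diagrams in $G$ by the extension property of $Q$.

For example, the tensor product of objects is a point of $Q\{a,b\}$, and the twist is a path there. An inverse is a point of degree $-1$ in $Q\{a\}$. Compositions, hexagonators and their higher analogues are operations in the same way.

A **formal cell** is a term over $\{x_1,\dots,x_n\}$. Parallel formal cells are **universally equivalent** if their values are homotopic relative to the boundary for all $G$ and all points $X_1,\dots,X_n\in G$. It suffices to test $U=Q\{x_1,\dots,x_n\}$.

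The adjoint $\Sigma^kD^m_+\to\Sigma^k|K|_+$ of an operation takes the boundary into the part coming from cells of $K$ of dimension below $m$. So it has an integer degree $\deg_\kappa\omega$ on each $m$-cell $\kappa$ of $K$.

**Theorem 5.2 (Coherence in every dimension).** *For every signature there are functions*
$$W_\omega\colon\prod_{\dim\kappa<m}\pi_{\dim\kappa}(U)\longrightarrow\pi_m(U)\qquad(m=\dim\omega)$$
*with the following property. Define a count by $c(x_i)=[x_i]$ and*
$$c(\omega(\mu))=\sum_{\dim\kappa=m}(\deg_\kappa\omega)\,c(\mu_\kappa)+W_\omega\bigl((c(\mu_\kappa))_{\dim\kappa<m}\bigr).$$
*Then parallel formal cells are universally equivalent if and only if their counts agree.*

*Suppose $k=\infty$ and that $r\geq 1$ annihilates the stable stems $\pi_1^s,\dots,\pi_d^s$. For cells of dimensions $1$ through $d$, the same statement holds with each $\pi_j(U)$ replaced by the finite group $\pi_j(\mathbb S/r)^n$.*

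*Proof.* We construct such a count with values in $\pi_*G$, for any $G$ and any points $X_i$. Since $Z$ is simply connected or a spectrum, two $m$-cells with the same boundary have a difference class in $\pi_mG$. It vanishes exactly when they are homotopic relative to the boundary.

Choose one **standard** point in each component of $G$, labelled by that component. Inductively, for each standard $(m-1)$-cell $s$ and each $z\in\pi_mG$, choose one standard $m$-cell $s\to s$ that differs from the constant cell by $z$. Label it $z$. Parallel standard cells that are homotopic relative to the boundary are equal, and a diagram of standard cells is determined by its labels.

A **marked** $m$-cell is a homotopy $H\colon D^m\times I\to G$ with $H_1$ standard. We topologize marked cells as a disjoint union over their standard ends. The space of marked $K$-diagrams is then a disjoint union of spaces $\mathcal H_\xi$, one for each standard diagram $\xi$. Each $\mathcal H_\xi$ is contractible, being the space of paths in $\operatorname{Map}(|K|,G)$ that end at $\xi$.

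Any marking of the boundary of a cell extends to the cell. Indeed, homotopy extension deforms the cell to one with standard source and target. These are then homotopic, hence equal. A further homotopy relative to the boundary makes the cell standard.

We claim that the operations can be made to act on standard cells, and continuously on marked cells, with the prescribed sources and targets and compatibly with both $H\mapsto H_0$ and $H\mapsto H_1$. Suppose this is done below dimension $m$. Take an operation $\omega$ of dimension $m$ and a standard diagram $\xi$. Applying the source and target terms of $\omega$ to the constant marking of $\xi$ marks the boundary of the cell $\omega(\xi)$ of $G$. Extend this marking, and define $\omega^{\rm st}(\xi)$ to be its standard end.

For general $H\in\mathcal H_\xi$, the marked cell we seek is prescribed on all of $\partial(D^m\times I)$. It must be $\omega(H_0)$ at time $0$ and $\omega^{\rm st}(\xi)$ at time $1$, and on the sides it is given by the source and target terms applied to $H$. These prescriptions agree by induction, and define a continuous map
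$$\mathcal H_\xi\longrightarrow\operatorname{Map}(\partial(D^m\times I),G).$$
We must lift it through the restriction fibration from $\operatorname{Map}(D^m\times I,G)$. The constant marking lifts by construction, and $\mathcal H_\xi$ is contractible, so a continuous lift exists. This proves the claim.

Now mark each point $X_i$. Every formal cell acquires a marked value; let $c$ be the label of its standard end. Parallel formal cells have the same marked boundary. So their values in $G$ are homotopic relative to the boundary exactly when their counts agree.

The label of $\omega^{\rm st}(\xi)$ is a function of the labels of $\xi$. Changing the label of an $m$-cell $\kappa$ by $z$ does not affect the boundary marking, which involves only lower cells. By naturality of difference classes, it changes $\omega(\xi)$ by $(\deg_\kappa\omega)z$. The stated formula follows, with $W_\omega$ the label obtained when all top-dimensional labels are zero. On tuples that do not come from a standard diagram, set $W_\omega=0$.

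Taking $G=U$ proves the first assertion. For the second take $G=\Omega^\infty(\mathbb S/r)^n$. The kernel of $\pi_mU\to\pi_mG$ is $(r\pi_m^s)^n$, which is zero for $1\le m\le d$. So homotopy in $G$ detects universal equivalence in those dimensions. ∎

For $k=\infty$ and a fixed finite signature, the theorem involves only finitely many finite tables. Universal equivalence of parallel formal cells of positive dimension is then decided by one pass through each expression.
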